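\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
  \renewcommand\themanualtheoreminner{#1}\manualtheoreminner}{\endmanualtheoreminner}
\newtheorem{manualsupplementinner}{Supplement}
\newenvironment{manualsupplement}[1]{%
  \renewcommand\themanualsupplementinner{#1}\manualsupplementinner}{\endmanualsupplementinner}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\End}{End}
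\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\id}{id}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{Step #1:}}}

\title{Endomorphism algebras of tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that every finite-dimensional local $\CC$-algebra is the endomorphism algebra of the tangent bundle of a smooth projective variety. The variety can be chosen in any stable birational class, or to be an iterated blow-up of an abelian variety. This yields the complete list of algebras $\End(T_X)$ for rationally connected $X$. We also show that a nilpotent endomorphism of $T_X$ having rank $k$ along the maximal rationally connected fibration forces $X$ to be birational to a product $Y\times\PP^k$. As an application, we obtain a necessary and sufficient condition for rationality in terms of tangent bundles.
\end{abstract}
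\maketitle
\begin{center}
\textbf{Keywords}: tangent bundle, endomorphism algebra, rationality, foliation
\end{center}
\begin{center}
\textbf{MSC Number: 14J60, 14E08, 14M22}
\end{center}

\section{Introduction}
All varieties in this paper are defined over $\CC$. For a smooth projective variety $X$, the endomorphisms of the tangent bundle $T_X$ form a finite-dimensional algebra $\End(T_X)$. Its idempotents correspond to the direct sum decompositions of $T_X$, and by \cite{Atiyah} it is a local algebra exactly when $T_X$ is indecomposable. One calls $T_X$ \textit{simple} if $\End(T_X)=\CC$.

The idempotents have received much attention. Beauville \cite{Beauville} relates them to product decompositions of the universal cover, \cite{Horing07}, \cite{Horing26} and \cite{OpenAI} show that on rationally connected varieties they come from products, and \cite{Sarkar} treats Hilbert schemes of points on surfaces. Less is known about the radical of $\End(T_X)$. It vanishes if $T_X$ is polystable, for instance if $X$ is K\"ahler--Einstein. It is conjectured to vanish for Fano manifolds of Picard number one, and Hong \cite{Hong} checks this for the examples with unstable tangent bundle found by Kanemitsu \cite{Kanemitsu}. Recently Bansal, Sarkar and Vats \cite{BSV} computed $\End(T_Q)$ for the Quot schemes $Q$ of torsion quotients of vector bundles on curves. For these, $T_Q$ is often indecomposable without being simple, but the radical then always has square zero.

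This raises two questions. Which algebras are of the form $\End(T_X)$? And what do the nilpotent elements say about $X$? One might expect strong restrictions, since the Lie bracket makes $T_X$ a very special vector bundle, and it does severely restrict the idempotents. Our first result says that for indecomposable tangent bundles there is no restriction at all.

\begin{manualtheorem}{A}\label{A}
Let $R$ be a finite-dimensional local $\CC$-algebra, not necessarily commutative. Let $Y$ be a smooth projective variety of dimension $\geq 2$, and $N\geq 2\dim_\CC R$ an integer. Then there is a smooth projective variety $X$, birational to $Y\times\PP^N$, with
\[
\End(T_X)\cong R\qquad\text{and}\qquad H^0(X,T_X)=0.
\]
\end{manualtheorem}
So every local algebra occurs in every stable birational class. The nilpotent endomorphisms in \cite[Theorem A]{BSV} are built from global $1$-forms and global vector fields. Ours are not, as $X$ has no vector fields. Corollary \ref{quot} shows that the square-zero property is lost as soon as one allows birational models of the Quot schemes.

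For rationally connected varieties we get a complete classification.

\begin{manualsupplement}{A}\label{SA}
For a finite-dimensional $\CC$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item[(a)] $R\cong\End(T_X)$ for a smooth projective rationally connected variety $X$.
\item[(b)] $R\cong\End(T_X)$ for a smooth projective rational variety $X$.
\item[(c)] $R$ is a product of local algebras.
\end{enumerate}
\end{manualsupplement}
The implication (a)$\Rightarrow$(c) is a consequence of \cite{Horing07} and the recent preprint \cite{OpenAI}. That preprint is not used anywhere else.

The phenomenon in Theorem \ref{A} is not confined to uniruled varieties.

\begin{manualtheorem}{A$'$}\label{A'}
Let $R$, $Y$ and $N$ be as in Theorem \ref{A}, and let $E$ be an elliptic curve. Then there is a variety $X$, obtained from $Y\times E^N$ by a sequence of blow-ups with smooth centres, with
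\[
\End(T_X)\cong R\qquad\text{and}\qquad H^0(X,T_X)=0.
\]
In particular, $R$ occurs in every Kodaira dimension, and on an iterated blow-up of $E^{N+2}$.
\end{manualtheorem}

We turn to the second question. Theorem \ref{A'} shows that nilpotent endomorphisms alone do not make a variety uniruled. Along rationally connected fibres, however, they have a very strong consequence.

\begin{manualtheorem}{B}\label{B}
Let $X$ be a smooth projective variety and $\phi$ a nilpotent endomorphism of $T_X$. Let $F$ be a general fibre of the maximal rationally connected fibration of $X$, and $k$ the rank of $\phi|_{T_F}$. Then $X$ is birational to $Y\times\PP^k$ for some variety $Y$.
\end{manualtheorem}

For rationally connected varieties this has a converse, and gives a criterion for rationality.

\begin{manualsupplement}{B}\label{SB}
Let $X$ be a smooth projective rationally connected variety of dimension $n$, and let $1\leq k<n$. The following are equivalent:
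\begin{enumerate}
\item[(a)] $X$ is birational to $Y\times\PP^k$ for some variety $Y$.
\item[(b)] For some smooth projective $X'$ birational to $X$, there is a nilpotent $\phi\in\End(T_{X'})$ with $\phi^k\neq0$.
\item[(c)] For some smooth projective $X'$ birational to $X$, there is a nilpotent $\phi\in\End(T_{X'})$ of rank $\geq k$.
\end{enumerate}
In particular, if $n\geq 3$, then $X$ is rational if and only if (c) holds with $k=n-2$.
\end{manualsupplement}

To prove Theorems \ref{A} and \ref{A'}, we describe $R$ as the algebra of linear maps preserving finitely many subspaces of a vector space, an idea going back to Brenner \cite{Brenner}. We then let one divisor of $X$ enforce the invariance of each subspace. Brion \cite{Brion} uses blow-ups in a similar spirit to prescribe automorphism groups. The proof of Theorem \ref{B} makes no integrability assumption on $\phi$. We replace $\phi$ by a tensor with as many arguments as possible. An analogue of the Nijenhuis torsion \cite{Nijenhuis} of this tensor must vanish, which produces commuting vector fields. The foliation they span is algebraic by the theorem of Bogomolov and McQuillan, and we show that their flows are rational.

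Theorems \ref{A} and \ref{A'} are proved in \S4, and Theorem \ref{B} in \S5.

\section{Notation and conventions}
\begin{itemize}
\item Algebras are nonzero, associative and unital. A finite-dimensional $\CC$-algebra $R$ is \textit{local} if $R=\CC\oplus J$ for a nilpotent ideal $J$.
\item For a smooth morphism $f$, the relative tangent bundle is denoted by $T_f$.
\item For a $1$-form $\omega$ and a vector field $v$, we write $\omega\otimes v$ for the endomorphism $u\mapsto\omega(u)v$. The \textit{rank} of an endomorphism is its rank at a general point. We often use that a rational section of a vector bundle on a smooth variety is regular if it has no pole along any divisor.
\item Let $M=M^0\supset M^1\supset\dots\supset M^N=0$ be a complete flag in an $N$-dimensional vector space. Affine-linear functions $z_1,\dots,z_N$ on $M$ are \textit{adapted coordinates} if $M^r$ is the common kernel of $dz_1,\dots,dz_r$ for each $r$. A linear map $\phi:M\to M$ is identified with the constant endomorphism $\sum\phi_{ji}\,dz_i\otimes\partial_{z_j}$ of $T_M$. It is \textit{strictly triangular} if $\phi(M^{r-1})\subset M^r$ for all $r$, that is, if $\phi_{ji}=0$ unless $i<j$.
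\item A smooth projective rationally connected variety has no nonzero $1$-form. The \textit{maximal rationally connected fibration} of a smooth projective variety restricts, on a dense open subset, to a smooth projective morphism with rationally connected fibres. See \cite[IV.3 and IV.5]{Kollar}.
\item A \textit{foliation} is a saturated subsheaf $\cF\subset T_X$ closed under the Lie bracket. The \textit{Bogomolov--McQuillan theorem} (\cite{BM}, \cite[Theorem 1]{KST}) says that if $X$ is smooth and projective, $\cF$ is a subbundle along a complete curve $C$, and $\cF|_C$ is ample, then the leaves meeting $C$ are algebraic. If the leaf through a general point is algebraic, then $\cF$ is the foliation by the fibres of a rational map \cite[Lemma 3.2]{AD}.
\item \textit{Kronecker's criterion} says that a power series $\sum a_i\tau^i$ over a field is a rational function of $\tau$ if and only if the Hankel determinants $\det(a_{i+j})_{0\leq i,j\leq r}$ vanish for all large $r$.
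\item A meromorphic function on a connected analytic neighbourhood of a line in $\PP^2$ is the restriction of a rational function; see \cite{Barth} or \cite{Rossi}.
\end{itemize}

\section{Some preliminary results}
The first three lemmas below are used in \S4, and the last three in \S5.

\begin{lemma}\label{submodules}
Let $R$ be a finite-dimensional algebra, and $M$ a finite-dimensional left $R$-module having $R^{\oplus2}$ as a direct summand. Then there is a finite set $\mathcal S$ of proper submodules of $M$ such that every $\CC$-linear map $M\to M$ preserving all $S\in\mathcal S$ is multiplication by an element of $R$.
\end{lemma}
\begin{proof}
As $\End_\CC(M)$ is finite-dimensional, it is enough to consider a map $\psi$ preserving every submodule. Write $M=Re_1\oplus Re_2\oplus M'$, with $Re_i$ free on $e_i$. We have $\psi(e_1)\in Re_1$, so after subtracting an element of $R$ we can assume $\psi(e_1)=0$. For $x\in Re_2\oplus M'$, we get $\psi(x)=\psi(e_1+x)=b(e_1+x)$ for some $b\in R$. Since $\psi(x)\in Re_2\oplus M'$, this forces $b=0$, so $\psi(x)=0$. In particular $\psi(e_2)=0$, and exchanging $e_1$ and $e_2$ shows $\psi(Re_1)=0$.
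\end{proof}

\begin{lemma}\label{base}
Let $Y$ be a smooth projective variety of dimension $\geq2$. Then the blow-up $B_0$ of $Y$ at a suitable finite set satisfies $\End(T_{B_0})=\CC$ and $H^0(B_0,T_{B_0})=0$.
\end{lemma}
\begin{proof}
Choose a finite set on which no nonzero vector field of $Y$, and no nonzero trace-free endomorphism of $T_Y$, vanishes identically. An endomorphism of $T_{B_0}$ induces an endomorphism $\psi$ of $T_Y$, and a vector field on $B_0$ induces a vector field $v$ on $Y$. Let $y$ be one of the chosen points. At a point $[u]$ of the exceptional divisor over $y$, the differential of $B_0\to Y$ has image $\CC u$. So $\psi(y)$ preserves every line in $T_yY$, and $v(y)$ lies on every line. Thus $v$ and the trace-free part of $\psi$ vanish at all the chosen points, hence are zero.
\end{proof}

\begin{lemma}\label{tower}
Let $M$ be a vector space of dimension $N\geq1$ with a complete flag and adapted coordinates $z_1,\dots,z_N$. Let $P$ be the group of affine transformations of $M$ whose linear part preserves the flag. Then $M$ is a dense open subset of a smooth projective variety $W$ such that:
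\begin{enumerate}
\item the action of $P$ extends to $W$;
\item every strictly triangular linear map extends to an endomorphism of $T_W$;
\item $z_1$ extends to a smooth morphism $W\to\PP^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We build $W$ as a tower of $\PP^1$-bundles by induction on $N$, proving in addition:
\begin{enumerate}
\item[(4)] $D=W\setminus M$ is a divisor, and $(dh/h)\circ\phi$ is a regular $1$-form for every local equation $h$ of the reduced divisor $D$ and every strictly triangular $\phi$.
\end{enumerate}
For $N=1$ take $W=\PP^1$. For $N\geq2$, let $W'$ and $D'$ be obtained from $M'=M/M^{N-1}$. Choose $m$ so large that $h^mz_i$ and $h^mdz_i$ are regular for all $i<N$ and all local equations $h$ of $D'$. Let $W\to W'$ be the $\PP^1$-bundle which, over the domain of $h$, is trivial with affine fibre coordinate
\[
x=h^mz_N.
\]
This is the projective completion of a line bundle on $W'$. It contains $M$, and $D$ is the union of the section $x=\infty$ and the preimage of $D'$. Property (3) is clear.

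For $g\in P$ we have $g^*z_N=cz_N+\ell$, with $c\neq0$ and $\ell$ affine-linear on $M'$. The action of $P$ on $W'$ preserves $D'$. So $g$ pulls a fibre coordinate back to a unit times $cx+h^m\ell$, and this expression is regular in $g$ and on $W'$. This proves (1).

A strictly triangular $\phi$ has the form $\phi'+\omega\otimes\partial_{z_N}$, where $\phi'$ is strictly triangular on $M'$ and $\omega$ is a constant $1$-form on $M'$. Let $\gamma=(dh/h)\circ\phi'$, which is regular by induction. In the trivialization given by $x$, we have
\[
\phi=\phi'+(mx\gamma+h^m\omega)\otimes\partial_x .
\]
The vector fields $\partial_x$ and $x\partial_x$ are regular on $\PP^1$, so (2) holds. Finally, $(dh/h)\circ\phi=\gamma$ is regular, and $(dx/x)\circ\phi=m\gamma+x^{-1}h^m\omega$ is regular near $x=\infty$. This proves (4).
\end{proof}

\begin{lemma}\label{curves}
Let $\rho:X\to Z$ be a smooth projective morphism of smooth quasi-projective varieties, with rationally connected fibres of positive dimension. Let $X^\circ\subset X$ be an open subset whose complement has codimension $\geq2$. Then there is an irreducible family of maps $c:\PP^1\to X^\circ$, whose images cover a dense open subset of $X$, such that $\rho\circ c$ is constant and $c^*T_\rho$ is ample.
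\end{lemma}
\begin{proof}
For a general fibre $F$, the set $F\setminus X^\circ$ has codimension $\geq2$ in $F$. So by \cite[IV.3.9 and II.3.7]{Kollar} there is $c:\PP^1\to F\cap X^\circ$ with $c^*T_F$ ample. The bundle $c^*T_X$ is an extension of a trivial bundle by $c^*T_F$, hence is globally generated. So the deformations of $c$ cover a dense open subset of $X$ \cite[II.3.5]{Kollar}. They are contracted by $\rho$, and the remaining conditions are open.
\end{proof}

The next lemma is essentially the correspondence between rationally integrable derivations and rational actions of the additive group \cite{DL}. We include a proof.

\begin{lemma}\label{slice}
Let $\partial_1,\dots,\partial_r$ be commuting derivations of a field $L$ of characteristic zero. Suppose that for all $j$ and all $f\in L$, the series $\sum_{i\geq0}(\partial_j^if)\tau^i/i!$ lies in $L(\tau)$. Then $L$ is purely transcendental over the common kernel of the $\partial_j$.
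\end{lemma}
\begin{proof}
First let $r=1$ and $\partial=\partial_1\neq0$. Let $\partial$ act on the coefficients of series, and put $\delta=\partial-d/d\tau$. Then $\delta$ kills the series $\sum(\partial^if)\tau^i/i!$. Write this series as $G/H$, where $G,H\in L[\tau]$ are coprime and $H$ is monic. From $H\delta G=G\delta H$ we see that $H$ divides $\delta H$, which has smaller degree. So $\delta H=\delta G=0$.

If $\partial f\neq0$, one of $G,H$ is a polynomial $a\tau^d+b\tau^{d-1}+\cdots$ of degree $d\geq1$. Then $\partial a=0$ and $\partial b=d\cdot a$, so $z=b/(d\cdot a)$ satisfies $\partial z=1$. Fix such a $z$. It is transcendental over $L'=\ker\partial$. Since $\delta(\tau+z)=0$, the polynomials killed by $\delta$ are exactly those in $L'[\tau+z]$. So every $f=G(0)/H(0)$ lies in $L'(z)$.

In general, $\partial_2,\dots,\partial_r$ preserve $\ker\partial_1$, and by Kronecker's criterion they satisfy the hypothesis on this field. We conclude by induction.
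\end{proof}

\section{Tangent bundles with a prescribed endomorphism algebra}
In this section we prove Theorems \ref{A} and \ref{A'} simultaneously, and then deduce Supplement \ref{SA}. We refer to the two theorems as the \textit{ruled case} and the \textit{abelian case}.

Write $R=\CC\oplus J$ with $J$ the radical, and let
\[
M=R^{\oplus2}\oplus(R/J)^{\oplus(N-2\dim R)} .
\]
Fix a composition series $M=M^0\supset\dots\supset M^N=0$. It is a complete flag, and the elements of $J$ are strictly triangular. In the ruled case, let $W\supset M$ and $P$ be as in Lemma \ref{tower}. In the abelian case, let $W=E^N$. We identify $T_0W$ with $M$ so that $M^r$ is tangent to $W^r=\{0\}^r\times E^{N-r}$, and regard linear functions on $M$ as local analytic coordinates on $W$. In both cases $J\subset\End(T_W)$.

Let $\mathcal S$ be as in Lemma \ref{submodules}. Let $\Pi\subset M$ be a finite set on which no nonzero vector field of $W$ vanishes identically; in the abelian case we take $\Pi=\{0\}$. Let $B_0$ be as in Lemma \ref{base}, and let $B$ be the blow-up of $B_0$ at $|\mathcal S|+|\Pi|+1$ distinct points. The exceptional divisors of $B\to B_0$ are pairwise disjoint. Let $B^\circ$ be their complement. Fix an integer $\nu\geq N$ such that the pullback to $B$ of any nonzero $1$-form of $B_0$ vanishes to order at most $\nu$ along each of them. We let $J$ act on $T_{B\times W}$ through the second factor.

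The proof has six steps.

\step{1} We record a local computation.

A \textit{frame} is a pair $(z,w)$, where $z=(z_1,\dots,z_N)$ are adapted coordinates on $M$ and $w\in\mathbb Z^N$. Let $t$ be a local equation of a smooth divisor in $B$, and put $y_i=t^{-w_i}z_i$. Using the coordinates of $B$ together with the $y_i$ as new coordinates, we have
\begin{equation}\label{chart}
dz_i=t^{w_i}\Big(dy_i+w_iy_i\frac{dt}{t}\Big),\qquad \partial_{z_j}=t^{-w_j}\partial_{y_j}.
\end{equation}
Call the frame \textit{admissible} if, whenever $\phi_{ji}\neq0$ for some $\phi\in J$, we have $w_i>w_j$ or $w_i=w_j=0$. For an admissible frame, \eqref{chart} shows that every element of $J$ is regular along $t=0$ in the new coordinates.

\step{2} We choose finitely many admissible frames.

\begin{enumerate}
\item[(I)] Let $S\in\mathcal S$. An echelon basis of the annihilator of $S$ extends to linear adapted coordinates with $S=\{z_i=0\text{ for all }i\in I\}$, for a nonempty set $I$. Put $w_i=N+1-i+\nu$ for $i\in I$, and $w_i=N+1-i$ for $i\notin I$.
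\item[(II)] For each $p\in\Pi$, take adapted coordinates vanishing at $p$, and put $w_i=N+1-i+\nu$ for all $i$.
\item[(III)] In the ruled case only, take any adapted coordinates and put $w_i=-N-i$.
\end{enumerate}
Suppose $\phi_{ji}\neq0$ for some $\phi\in J$. Then $i<j$. In (I), moreover, $j\in I$ implies $i\in I$, since $\phi(S)\subset S$. So all these frames are admissible. Assign to each of them its own exceptional divisor $\Delta$ of $B\to B_0$.

In the next two steps we construct a smooth projective variety $X$ with a morphism to $B$, such that:
\begin{enumerate}
\item[(i)] The part of $X$ over $B^\circ$ is $B^\circ\times W$.
\item[(ii)] For each chosen frame $(z,w)$, there is a point of $X$ over its divisor $\Delta=\{t=0\}$ at which the functions $y_i=t^{-w_i}z_i$ vanish and, together with local coordinates of $B$, form a system of analytic coordinates.
\item[(iii)] Every element of $J$ extends from $B^\circ\times W$ to an endomorphism of $T_X$.
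\end{enumerate}

\step{3} We construct $X$ in the ruled case.

For a chosen frame $(z,w)$ and $s\in\CC^*$, let $\lambda(s)\in P$ be the transformation multiplying each $z_i$ by $s^{-w_i}$. Cover the corresponding $\Delta$ by Zariski open sets $U$ which meet no other exceptional divisor, and on which $\Delta$ has an equation $t$. Glue $U\times W$ to $B^\circ\times W$ by the map
\[
(U\setminus\Delta)\times W\longrightarrow U\times W,\qquad (b,x)\longmapsto\big(b,\lambda(t(b))\,x\big).
\]
Two equations of $\Delta$ differ by a unit, so these gluings are compatible. Doing this for all frames, we get the $W$-bundle $X\to B$ associated to a Zariski locally trivial $P$-torsor. As $P$ is a connected linear algebraic group, $W$ embeds equivariantly in the projectivization of a $P$-module. So $X$ is closed in a projective bundle over $B$. Thus $X$ is smooth, projective, and birational to $Y\times\PP^N$.

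Property (i) is clear. The coordinates on the second factor of $U\times M\subset U\times W$ are the $y_i$, which gives (ii). The preimage of $\Delta$ is an irreducible divisor meeting $U\times M$, so by Step 1 no element of $J$ has a pole along it. This gives (iii).

\step{4} We construct $X$ in the abelian case.

Here the frame of type (II) is given by the recipe in (I), with $S=0$ and $I=\{1,\dots,N\}$. The divisors $\Delta$ are disjoint, so it is enough to describe the blow-ups over one of them. Let $S$, $I$ and $z$ be the corresponding data. For $1\leq r\leq N$, put
\[
\Sigma_r=B\times W^r,\qquad I_r=\{1,\dots,r\}.
\]
For $N<r\leq N+\nu$, put $I_r=I$, and let $\Sigma_r$ be the product of $B$ with the image in $W$ of a small ball around $0$ in $S$. Start with $X_0=B\times W$ and $D_0=\Delta\times W$. Inductively, let $X_r$ be the blow-up of $X_{r-1}$ along the intersection of $D_{r-1}$ with the strict transform of $\Sigma_r$, and let $D_r$ be the exceptional divisor. Note that $D_r$ lies over $\Delta\times\{0\}$ for $r\geq N$. So all the centres are compact, although $S$ need not be tangent to an abelian subvariety.

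We describe these blow-ups near a point $(b,p)\in\Delta\times W$, translating the coordinates $z_i$ so that they vanish at $p$. If some $\Sigma_r$ misses the point, then the $r$-th and all later blow-ups are isomorphisms near it. Each earlier $\Sigma_r$ is given by $z_i=0$ for $i\in I_r$. So, up to a smooth factor, we are performing toric blow-ups of the affine space with coordinates $t,z_1,\dots,z_N$. Let $e_0,e_1,\dots,e_N$ be the corresponding rays, and put
\[
v_0=e_0,\qquad v_r=v_{r-1}+\sum_{i\in I_r}e_i .
\]
By induction, the fan of $X_{r-1}$ is smooth and contains the cone $\langle v_{r-1},e_1,\dots,e_N\rangle$, and $D_{r-1}$ corresponds to $v_{r-1}$. Indeed, the next centre is then the orbit closure of the face $\langle v_{r-1},e_i: i\in I_r\rangle$, and blowing it up is the star subdivision at $v_r$. In particular the centres are smooth. They are algebraic by Chow's theorem, so each $X_r$ is projective. Let $X$ be the result of all these blow-ups, for all the frames. It satisfies (i).

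Write $v_r=e_0+\sum_iw^{(r)}_ie_i$. The chart of the cone $\langle v_r,e_1,\dots,e_N\rangle$ has coordinates $t$ and $t^{-w^{(r)}_i}z_i$, and it contains a dense open subset of $D_r$. For $r\leq N$ we have $w^{(r)}_i=\max(r+1-i,0)$. For $r>N$, the weight $w_i^{(r)}$ is $N+1-i$, increased by $r-N$ if $i\in I$. As in Step 2, every $(z,w^{(r)})$ is admissible. So the elements of $J$ have no pole along any exceptional divisor, which gives (iii). Finally $w^{(N+\nu)}=w$, which gives (ii).

\step{5} We compute $\End(T_X)$ and $H^0(X,T_X)$ in both cases.

By (iii), $\End(T_X)$ contains the subalgebra $\CC\cdot\id\oplus J\cong R$. Conversely, let $\Phi\in\End(T_X)$. The complement of $B^\circ\times W$ in $B_0\times W$ has codimension $\geq2$, so $\Phi$ gives an endomorphism of $T_{B_0\times W}$. By the K\"unneth formula and Lemma \ref{base},
\[
\End(T_{B_0\times W})=\CC\cdot\id_{T_{B_0}}\oplus\End(T_W)\oplus\big(H^0(B_0,\Omega_{B_0})\otimes H^0(W,T_W)\big).
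\]
After subtracting a scalar, we can write $\Phi=\psi+\eta$, with $\psi$ in the second summand and $\eta$ in the third. We must show $\Phi\in J$.

In a chosen frame, write $\psi=\sum\psi_{ji}(z)\,dz_i\otimes\partial_{z_j}$ and $\eta=\sum\eta_j(z)\otimes\partial_{z_j}$. Here the $\psi_{ji}$ are polynomials, and the $\eta_j$ are polynomials with coefficients in $H^0(B_0,\Omega_{B_0})$. In the abelian case they do not depend on $z$. Put $t^wy=(t^{w_1}y_1,\dots,t^{w_N}y_N)$. By \eqref{chart} and (ii), for every $j$ the $1$-form
\begin{equation}\label{regular}
\sum_it^{w_i-w_j}\psi_{ji}(t^wy)\Big(dy_i+w_iy_i\frac{dt}t\Big)+t^{-w_j}\eta_j(t^wy)
\end{equation}
is holomorphic near a point where $t=0$ and $y=0$.

First use the frame of type (II) at $p\in\Pi$. Restricting \eqref{regular} to $y=0$ shows that $t^{-w_j}\eta_j(0)$ is regular along $\Delta$. As $w_j>\nu$, we get $\eta_j(0)=0$. So $\eta$ vanishes on $B_0\times\Pi$, and hence $\eta=0$.

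Next, in the ruled case, use the frame of type (III) and look at the coefficient of $dy_i$. A nonconstant monomial of $\psi_{ji}$ would contribute the same monomial in $y$, multiplied by a power of $t$ with exponent at most $(N-1)-(N+1)<0$. So $\psi$ is a constant linear map in both cases.

Now use the frame of type (I) for $S\in\mathcal S$. If $i\notin I$ and $j\in I$, then $w_i-w_j=j-i-\nu<0$, so $\psi_{ji}=0$. This says $\psi(S)\subset S$. By Lemma \ref{submodules}, $\psi$ is multiplication by an element of $R$. After subtracting an element of $J$, we have $\psi=\alpha\id_M$ for some $\alpha\in\CC$. In a frame of type (II), the form \eqref{regular} is now $\alpha(dy_j+w_jy_j\,dt/t)$ with $w_j\neq0$. So $\alpha=0$, and $\End(T_X)\cong R$.

Similarly, a vector field on $X$ gives one on $B_0\times W$, which by Lemma \ref{base} comes from $W$. By \eqref{chart}, its regularity in the frames of type (II) forces it to vanish on $\Pi$. So it is zero. This proves Theorems \ref{A} and \ref{A'}.

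\step{6} We prove Supplement \ref{SA}.

If $X_1$ and $X_2$ are smooth, projective and rationally connected, they have no $1$-forms, so the K\"unneth formula gives
\begin{equation}\label{product}
\End(T_{X_1\times X_2})\cong\End(T_{X_1})\times\End(T_{X_2}).
\end{equation}
So (c)$\Rightarrow$(b) follows from Theorem \ref{A} with $Y=\PP^2$, and (b)$\Rightarrow$(a) is clear. Let $X$ be as in (a). If $T_X$ is indecomposable, then $\End(T_X)$ is local by \cite{Atiyah}. Suppose $T_X$ is a direct sum of two nonzero subbundles. By \cite{OpenAI} both are integrable, and then \cite[Theorem 1.4]{Horing07} says that $X$ is a product of two positive-dimensional varieties. These are rationally connected, so (c) follows from \eqref{product} by induction on the dimension.
\qed

\begin{corollary}\label{quot}
Let $Q$ be the Quot scheme of length $d\geq2$ quotients of a vector bundle of rank $r$ on a smooth projective curve $C$. Then every local algebra of dimension at most $(r-1)d/2$ is isomorphic to $\End(T_X)$ for a smooth projective variety $X$ birational to $Q$.
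\end{corollary}
\begin{proof}
The variety $Q$ is birational to the $d$-th symmetric power of $C\times\mathbb A^{r-1}$. Over the locus of reduced divisors in the symmetric power $C^{(d)}$, this is a vector bundle of rank $(r-1)d$. Apply Theorem \ref{A} with $Y=C^{(d)}$.
\end{proof}

\section{Nilpotent endomorphisms and rationality}
We prove Theorem \ref{B} and Supplement \ref{SB} in this section. Replacing $X$ by a dense open subset, we write the maximal rationally connected fibration as a smooth projective morphism $\rho:X\to Z$. We are free to shrink $Z$. The fibres have trivial normal bundle and no $1$-forms, so $\phi$ preserves $T_\rho$. We can assume that its rank $k$ on $T_\rho$ is positive. Put $K=\CC(X)$ and $\Bbbk=\CC(Z)$.

Let $\Bbbk\subset L\subset K$ be a field. We write $\cD_L=\Der(L/\Bbbk)$ and $\Omega_L=\Omega_{L/\Bbbk}$. Let $\cF_L\subset T_\rho$ be the foliation with generic fibre $\Der(K/L)$, and let $\cN_L=T_\rho/\cF_L$. This is a torsion-free sheaf with generic fibre $K\otimes_L\cD_L$.

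A \textit{tensor of degree $m\geq1$ with values in $\cN_L$} is a rational section of $\mathcal Hom(T_\rho^{\otimes m},\cN_L)$, that is, an element of $\Omega_K^{\otimes m}\otimes_L\cD_L$. We say that it
\begin{itemize}
\item is \textit{regular} if it has no pole along any prime divisor dominating $Z$;
\item \textit{kills} a subsheaf if it vanishes as soon as one of its arguments lies in that subsheaf;
\item is \textit{defined over} a field $L_1$, where $L\subset L_1\subset K$, if it lies in $\Omega_{L_1}^{\otimes m}\otimes_L\cD_L$.
\end{itemize}
Whenever finitely many fields and regular tensors are under discussion, $X^\circ$ denotes the open set where all the sheaves $\cN_L$ involved are locally free. Its complement has codimension $\geq2$. After shrinking $Z$, the tensors are holomorphic on $X^\circ$.

Near a point of $X^\circ$, the Frobenius theorem gives a holomorphic submersion $q_L:U\to S_L$ over $Z$, with connected fibres and $\ker dq_L=\cF_L$. We call $S_L$ a \textit{local leaf space}. We have $\cN_L|_U=q_L^*T_{S_L/Z}$, and the elements of $L$, $\Omega_L$ and $\cD_L$ descend to meromorphic objects on $S_L$. So a regular tensor with values in $\cN_L$ which is defined over $L$ descends to a holomorphic tensor on $S_L$. If $L\subset L_1$, then $q_L$ factors through a submersion $S_{L_1}\to S_L$.

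\begin{claim}\label{bounded}
For a given $L$, the nonzero regular tensors with values in $\cN_L$ have bounded degree.
\end{claim}
\begin{proof}
Take a family of curves $c$ in $X^\circ$ as in Lemma \ref{curves}. The degree $d$ of $c^*\cN_L$ does not depend on $c$. This bundle is a quotient of an ample bundle, so its line bundle summands have degrees between $1$ and $d$. The summands of $c^*T_\rho^{\otimes m}$ have degree $\geq m$. So a regular tensor of degree $m>d$ vanishes along the general curve of the family, hence is zero.
\end{proof}

\textit{Proof of Theorem \ref{B}:} Consider chains of fields
\[
K=K_0\supsetneq K_1\supsetneq\dots\supsetneq K_s\supset\Bbbk .
\]
We abbreviate $\cF_{K_i}$, $\cN_{K_i}$, $\cD_{K_i}$ and $S_{K_i}$ to $\cF_i$, $\cN_i$, $\cD_i$ and $S_i$. Call the chain \textit{good} if the following hold for $1\leq i\leq s$:
\begin{enumerate}
\item[(i)] $K_{i-1}$ is purely transcendental over $K_i$.
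\item[(ii)] There is a regular tensor $\theta_i$ with values in $\cN_{i-1}$, defined over $K_{i-1}$, which kills $\cF_i$ and whose image in $\cD_{i-1}$ is $V_i=\Der(K_{i-1}/K_i)$.
\item[(iii)] $\phi(\cF_i)\subset\cF_{i-1}$.
\end{enumerate}
The chain with $s=0$ is good. The transcendence degree drops at each step, so we can take a good chain of maximal length. Put $L=K_s$. By (iii), $\phi$ induces a nilpotent endomorphism $\bar\phi$ of $\cN_s$.

If $\bar\phi=0$, then $\cF_s$ has rank $\geq k$. So $K$ is purely transcendental of degree $\geq k$ over $L$, which is the assertion of the theorem. We therefore suppose $\bar\phi\neq0$, and extend the chain in four steps.

\step{1} We choose a tensor $\theta$.

By Claim \ref{bounded}, there is a largest degree $m$ of a nonzero regular tensor with values in $\cN_s$. Let $\mathcal T$ be the space of regular tensors of degree $m$ with values in $\cN_s$.

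\begin{claim}\label{descent}
We have the following:
\begin{enumerate}
\item An element of $\mathcal T$ which kills $\cF_s$ is defined over $L$.
\item $\mathcal T$ has a nonzero element defined over $L$.
\end{enumerate}
\end{claim}
\begin{proof}
We first show that if $\sigma\in\mathcal T$ is defined over $K_{i-1}$ and kills $\cF_i$, then it is defined over $K_i$. The annihilator of $V_i$ in $\Omega_{K_{i-1}}$ is $K_{i-1}\otimes_{K_i}\Omega_{K_i}$. So we can write $\sigma=\sum f_\alpha\sigma_\alpha$, where $f_\alpha\in K_{i-1}$ and the $\sigma_\alpha$ form a $K_i$-basis of $\Omega_{K_i}^{\otimes m}\otimes_L\cD_L$. Consider the tensor
\[
\sigma'=\sum_\alpha(df_\alpha\circ\theta_i)\otimes\sigma_\alpha .
\]
Locally on $X^\circ$, we can regard $\sigma$ as a holomorphic section over $S_{i-1}$ of a vector bundle pulled back from $S_i$. Its derivative along the fibres of $S_{i-1}\to S_i$ is holomorphic, and $\sigma'$ is this derivative composed with $\theta_i$. So $\sigma'$ is regular. Its degree exceeds $m$, so $\sigma'=0$. This means that $V_i$ kills every $f_\alpha$. Hence $f_\alpha\in K_i$, as required.

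Now (1) follows by induction on $i$. For (2), suppose $0\neq\sigma\in\mathcal T$ is defined over $K_{i-1}$. If $\sigma$ does not vanish on $V_i$ in one of its arguments, substitute $\theta_i$ into that argument. The result is nonzero, regular, defined over $K_{i-1}$, and of degree $\geq m$. So it lies in $\mathcal T$. As $\theta_i$ kills $\cF_i$, it has fewer arguments in which it fails to vanish on $V_i$. Repeating this, we reach a nonzero element of $\mathcal T$ which kills $\cF_i$, hence is defined over $K_i$. Induction on $i$ proves (2).
\end{proof}

\begin{claim}\label{theta}
There is a nonzero $\theta\in\mathcal T$, defined over $L$, such that $\bar\phi\circ\theta=0$ and $\theta$ vanishes as soon as one of its arguments lies in the image of $\theta$.
\end{claim}
\begin{proof}
If $m=1$, then $\bar\phi$ is defined over $L$ by Claim \ref{descent}(1), and we take $\theta$ to be its last nonzero power. If $m\geq2$, let $\sigma$ be as in Claim \ref{descent}(2), and let $\theta$ be the last nonzero term of the sequence $\sigma,\bar\phi\circ\sigma,\bar\phi^2\circ\sigma,\dots$. It is defined over $L$ by Claim \ref{descent}(1). Substituting $\theta$ into an argument of $\theta$ gives a regular tensor of degree $2m-1>m$, which must be zero.
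\end{proof}

We regard $\theta$ as an $L$-linear map $\cD_L^{\otimes m}\to\cD_L$, and denote its image by $V$.

\step{2} We show that $V$ defines an algebraic foliation and is spanned by commuting derivations.

For $m$-tuples $u=(u_a)$ and $v=(v_a)$ of elements of $\cD_L$, put
\begin{equation}\label{beta}
\begin{aligned}
\beta(u,v)=[\theta(u),\theta(v)]&-\sum_{a=1}^m\theta\big(v_1,\dots,[\theta(u),v_a],\dots,v_m\big)\\
&+\sum_{a=1}^m\theta\big(u_1,\dots,[\theta(v),u_a],\dots,u_m\big).
\end{aligned}
\end{equation}
For $m=1$ this is the Nijenhuis torsion of $\theta$. We check that $\beta$ is $L$-multilinear. Multiply one $v_b$ by $f\in L$. The first term of \eqref{beta} acquires the extra summand $(\theta(u)f)\,\theta(v)$, which is cancelled by the extra summand of the second term. The extra summands of the third term are multiples of $\theta(u_1,\dots,\theta(v),\dots,u_m)$, which is zero by Claim \ref{theta}. Linearity in the $u_b$ follows, as $\beta(u,v)=-\beta(v,u)$.

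So $\beta$ is a tensor of degree $2m$. It is regular, because \eqref{beta} can be evaluated on holomorphic vector fields on the local leaf spaces $S_s$, where $\theta$ is holomorphic. As $2m>m$, we get $\beta=0$. In particular $[V,V]\subset V$.

Let $\cF\subset T_\rho$ be the foliation whose generic fibre is the preimage of $K\otimes_LV$. Remove from $X^\circ$ the locus where $\cF$ is not a subbundle, and let $c$ be a general curve as in Lemma \ref{curves}. The bundle $c^*\cF$ is filtered with quotients $c^*(\cF_i/\cF_{i-1})$ and $c^*(\cF/\cF_s)$. Through $\theta_i$ and $\theta$, each of these receives a generically surjective map from a positive tensor power of $c^*T_\rho$. So they are ample, and so is $c^*\cF$. By the Bogomolov--McQuillan theorem, the general leaf of $\cF$ is algebraic. Thus $\cF=\cF_{L'}$, where $L'\supset\Bbbk$ is the field of rational functions killed by $\cF$. By (i), $L$ is algebraically closed in $K$. So $L'\subsetneq L$ and $V=\Der(L/L')$.

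Given $u_1,\dots,u_m\in\cD_{L'}$, extend them to derivations of $L$ and put $\partial_u=\theta(u)$. As $\theta$ vanishes on $V$ in each argument, this does not depend on the extensions, and the $\partial_u$ span $V$ over $L$. The extended $u_a$ preserve $L'$, so $[V,u_a]\subset V$. Hence both sums in \eqref{beta} vanish on such tuples, and we get
\begin{equation}\label{commute}
[\partial_u,\partial_v]=0 .
\end{equation}

\step{3} We show that the flows of the $\partial_u$ are rational.

\begin{claim}\label{flow}
Let $\partial=\partial_u$ and $f\in L$, and put $a_i=\partial^if/i!$. Then $\sum a_i\tau^i\in L(\tau)$.
\end{claim}
\begin{proof}
Let $\mathcal W=\cN_{L'}^{\otimes m}$, a vector bundle on $X^\circ$. Locally on $X^\circ$ we have submersions
\[
U\xrightarrow{\ q\ }S_L\xrightarrow{\ q'\ }S_{L'},
\]
and $\theta$ is a holomorphic map $(q')^*T_{S_{L'}/Z}^{\otimes m}\to T_{q'}$. A vector $\xi$ in the fibre of $\mathcal W$ at $x\in U$ is an element of the fibre of $T_{S_{L'}/Z}^{\otimes m}$ at $q'(q(x))$. So it defines a holomorphic vector field $\theta(\xi)$ on the whole fibre of $q'$ through $q(x)$. For small $\xi$, let $\epsilon(\xi)\in S_L$ be the point reached from $q(x)$ by following this vector field for time one.

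The map $\epsilon$ is holomorphic near the zero section of $\mathcal W|_U$. It restricts to $q$ on the zero section, so it is a submersion there. Regarding $f$ as a meromorphic function on $S_L$, we get a meromorphic function $f\circ\epsilon$. Its germs along the zero section do not depend on the choice of local leaf spaces. So they glue to a meromorphic function $\tilde f$ on a neighbourhood of the zero section in the total space of $\mathcal W$.

Choose a very general point $x\in X^\circ$. Then $f$ and the $u_a$ are holomorphic at the images of $x$ in $S_L$ and $S_{L'}$, no nonzero Hankel determinant of the $a_i$ vanishes at $x$, and $x=c(0)$ for a curve $c$ as in Lemma \ref{curves}. For $\xi=u_1(x)\otimes\dots\otimes u_m(x)$, the vector field $\theta(\xi)$ is the restriction of $\partial$ to a fibre of $q'$. So $\tilde f$ is holomorphic at the zero vector over $x$, and for small $\tau$,
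\begin{equation}\label{taylor}
\tilde f(\tau\xi)=\sum_ia_i(x)\tau^i .
\end{equation}

As $c^*\mathcal W$ is ample, $c^*\mathcal W\otimes\cO_{\PP^1}(-1)$ is globally generated. So there is a map $\cO_{\PP^1}(1)\to c^*\mathcal W$ whose image at $0$ contains $\xi$. Pull $\tilde f$ back to the total space of $\cO_{\PP^1}(1)$. This total space is the complement of a point in $\PP^2$, and its zero section is a line. We get a meromorphic function near a line, which is rational, as recalled in \S2. Restricting to the fibre over $0$ shows that the series \eqref{taylor} is a rational function of $\tau$.

By Kronecker's criterion, almost all Hankel determinants of the $a_i$ vanish at $x$. By the choice of $x$, they are zero in $L$. Applying the criterion again, now over $L$, proves the Claim.
\end{proof}

\step{4} We complete the proof.

Choose finitely many $\partial_u$ spanning $V$. Their common kernel is $L'$. By \eqref{commute}, Claim \ref{flow} and Lemma \ref{slice}, $L$ is purely transcendental over $L'$. Put $K_{s+1}=L'$ and $\theta_{s+1}=\theta$. Then (i) and (ii) hold for $i=s+1$, and (iii) holds because $\bar\phi\circ\theta=0$. This contradicts the maximality of the chain.
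\qed

\textit{Proof of Supplement \ref{SB}:} A nilpotent map with $\phi^k\neq0$ has rank $\geq k$, so (b)$\Rightarrow$(c). Theorem \ref{B} gives (c)$\Rightarrow$(a).

Assume (a). Since $\dim Y\geq1$, we can take $Y$ smooth and projective with a nonconstant morphism $g:Y\to\PP^1$. Let $\pi:W\to\PP^1$ be as in Lemma \ref{tower}(3), with $N=k+1$. Then $\phi_0=\sum_{i=1}^kdz_i\otimes\partial_{z_{i+1}}$ is an endomorphism of $T_W$ with image in $T_\pi$. The variety $X'=Y\times_{\PP^1}W$ is smooth, projective, and birational to $Y\times\PP^k$. Let $p_1$ and $p_2$ be its projections, and let $\phi$ be the composition
\[
T_{X'}\xrightarrow{\ dp_2\ }p_2^*T_W\xrightarrow{\ p_2^*\phi_0\ }p_2^*T_\pi=T_{p_1}\subset T_{X'} .
\]
On a dense open set, $\phi=dg\otimes\partial_{z_2}+\sum_{i=2}^kdz_i\otimes\partial_{z_{i+1}}$. So $\phi^k=dg\otimes\partial_{z_{k+1}}\neq0$ and $\phi^{k+1}=0$. This proves (b).

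For the last statement, note that if $k=n-2$, then $Y$ is a rationally connected surface, hence is rational.
\qed

\begin{remark}
The varieties constructed in \S4 have large Picard number, and we do not know which algebras occur for Fano manifolds. In particular, our results do not settle the conjecture in \cite{Hong} that Fano manifolds of Picard number one have simple tangent bundle.
\end{remark}

\end{document}
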